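# The Vlasov–Poisson system with a perfectly conducting wall in arbitrary convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Pausader and Suzuki proved global well-posedness, optimal decay and modified scattering for a rarefied plasma in a convex domain with a conducting wall. They required the domain to be $C^3$, to stay at bounded distance from a cone, and to satisfy a second-derivative bound for the Green function. We remove all three hypotheses. Our result holds in every convex domain, with a smallness constant independent of the domain and no smallness of derivatives. Existence, decay and scattering also hold for merely bounded data, for attractive forces, and for a class of non-convex walls. The usual logarithmic correction is valid under a Dini condition on the wall. We show that it fails in a smooth convex domain, and give a correction that is valid in general.

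## 1. Introduction and results

In a domain $D\subsetneq\mathbb R^3$ we consider
$$\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\sigma\nabla u,\qquad -\Delta u=\rho:=\int f\,dv. \tag{1.1}$$
The potential $u$ vanishes on $\partial D$ and at infinity. Particles reaching $\partial D$ are absorbed, and none enter. The plasma case is $\sigma=1$ and the attractive case is $\sigma=-1$. We write $u=G\rho$, where $G\ge0$ is the Dirichlet Green function of $-\Delta$.

### 1.1. Previous results

In the whole space, small solutions disperse [BD], even without smallness of derivatives [Sc], and exhibit modified scattering [CK, IPWW, Bi]. Classical well-posedness with a wall is known in half-spaces and smooth convex domains, under various boundary conditions [Gu, Hw, HJV, CI]. Dispersion in a half-space was studied in [CHH].

To our knowledge, the best result on the asymptotics of (1.1) is Theorem 1.1 of Huang, Pausader and Suzuki [HPS]. They take $\sigma=1$, $f=\mu^2$, and a convex domain such that:

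- **(H1)** $\partial D$ is $C^3$;
- **(H2)** $\partial D$ stays at bounded distance from the boundary of its asymptotic cone $D_\infty$;
- **(H3)** $|\nabla_x^2G(x,y)|\lesssim|x-y|^{-3}$.

They verify (H3) for the half-space and for a hyperbolic cylinder. For compatible $C^1$ data with $\|\langle x\rangle^4\langle v\rangle^4\mu_0\|_\infty+\|\nabla\mu_0\|_\infty$ small, they obtain a unique global classical solution, the decay (1.3) below, and scattering with a logarithmic correction. They also show that the mass with velocity outside $D_\infty$ is $O(t^{-3/4}\log^{20}t)$. They list as open problems the case of general convex domains, in particular the corner $\{x_1>0,\ x_2>0\}$, and the case of non-convex walls.

### 1.2. Definitions

Put
$$\langle x\rangle=1+|x|,\qquad L(t)=\log(e+t),\qquad \omega(r)=rL(1/r),\qquad d(x)=\operatorname{dist}(x,D^c).$$
The modulus $\omega$ is increasing, satisfies Osgood's condition, and obeys $\omega(r)\le L(1/\eta)(r+\eta)$ for every $\eta>0$.

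We call $D$ **admissible** if it lies in a half-space and there is $\kappa\in(0,1]$ such that each $p\in\partial D$ lies on the boundary of an open ball of radius $\kappa\langle p\rangle$ disjoint from $D$.

We call $D$ **asymptotically conic** if there is an open cone $D_\infty$, possibly empty, such that, with $d_\infty=\operatorname{dist}(\cdot,D_\infty^c)$,
$$\delta(t):=\sup_{x\in\mathbb R^3}\frac{|d(x)-d_\infty(x)|}{t+|x|}\longrightarrow0\qquad(t\to\infty).$$

*Every convex domain $D\ne\mathbb R^3$ has both properties.* The first is clear. For the second we may assume $0\in D$, since a translation changes $d$ by a bounded amount. The sets $D/t$ then decrease to the recession cone, whose interior we call $D_\infty$. The 1-Lipschitz functions $d(ta)/t$ decrease to $d_\infty(a)$, uniformly on $|a|=1$, and so $\delta(t)\to0$. Under (H2), and for every convex polyhedron, $\delta(t)=O(1/t)$.

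There are also non-convex examples, such as $\{x_3>F_0(x')+F_1(x')\}$ with $F_0$ convex and Lipschitz and $F_1$ a Schwartz function of any size.

Suppose that $\|\rho(t)\|_{L^1}+\|\rho(t)\|_{L^\infty}$ is bounded on bounded time intervals. By (2.4) below, $E$ is then bounded and locally log-Lipschitz in $x\in D$. So the characteristics $X'=V$, $V'=E(t,X)$ are unique and preserve phase volume as long as they stay in $D$.

A **solution** is a Borel function $f\ge0$ with such a density that satisfies $f(t,x,v)=f_0(X(0),V(0))$ if the backward characteristic through $(t,x,v)$ stays in $D$ on $[0,t]$, and $f(t,x,v)=0$ otherwise. Classical solutions with such a density are solutions in this sense. We extend $f$ and $E$ by zero to $x\notin D$. The data are Borel functions with
$$0\le f_0(x,v)\le\varepsilon\langle x\rangle^{-5}\langle v\rangle^{-5}. \tag{1.2}$$

### 1.3. Results

**Theorem 1 (existence and decay).** *Let $D$ be admissible and $\sigma=\pm1$. There are $\varepsilon_0,C>0$, which are absolute constants if $D$ is convex, with the following property. If (1.2) holds with $\varepsilon\le\varepsilon_0$, then a global solution exists, and every solution satisfies*
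$$(1+t+|x|)\,u(t,x)+(1+t+|x|)^2|E(t,x)|\le C\varepsilon. \tag{1.3}$$

We use the Dollard-type correction
$$\Psi(t,v)=\int_1^t s\,\min\{1,d(sv)\}\,E(s,sv)\,ds .$$
The cutoff serves only to make $\Psi$ continuous in $v$.

**Theorem 2 (modified scattering).** *Assume also that $D$ is asymptotically conic, and let $G_\infty$ be the Green function of $D_\infty$. For every solution in Theorem 1 there is $f_\infty\in L^1\cap L^\infty(\mathbb R^6)$, vanishing for $v\notin D_\infty$, such that the following hold as $t\to\infty$.*

**(a)** *$f(t,x+tv-\Psi(t,v),v)\to f_\infty(x,v)$ in $L^1(\mathbb R^6)$.*

**(b)** *Locally uniformly in $v\in D_\infty$,*
$$t^2E(t,tv)=E_\infty(v)+O(\delta(t)+t^{-1/8}),\qquad E_\infty(v):=-\sigma\iint\nabla_vG_\infty(v,w)f_\infty(y,w)\,dy\,dw .$$

**(c)** *If $\int_1^\infty\delta(t)\,dt/t<\infty$, there is a continuous $c:D_\infty\to\mathbb R^3$ with*
$$f(t,x+tv-E_\infty(v)\log t,v)\to f_\infty(x+c(v),v)\quad\text{in }L^1(\mathbb R^3\times D_\infty). \tag{1.4}$$

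**(d)** $\displaystyle\iint_{v\notin D_\infty}f(t)\,dx\,dv\le C\varepsilon\big[\delta(t)L(1/\delta(t))^5+t^{-1}L(t)^5\big].$

*If $f$ is continuous for $x\in D$, then $f_\infty$ is continuous on $\mathbb R^3\times D_\infty$, and the limits in (a) and (c) are also locally uniform there.*

For convex $D$, a **supporting function** is an affine function $\ell$ with $|\nabla\ell|=1$ that is positive in $D$ and vanishes somewhere on $\partial D$. In $D$ we have $d=\min_\ell\ell$. The incoming boundary is
$$\Gamma_-=\{(p,v)\in\partial D\times\mathbb R^3:\ v\cdot\nabla\ell\ge0\text{ for all supporting }\ell\text{ with }\ell(p)=0\}.$$

**Theorem 3 (uniqueness and regularity).** *Let $D\neq\mathbb R^3$ be any convex domain and let $\sigma=1$.*

**(a)** *If (1.2) holds with any finite $\varepsilon$, there is at most one solution on each interval $[0,t_*]$.*

**(b)** *If $\varepsilon\le\varepsilon_0$ and $f_0\in C(\overline D\times\mathbb R^3)$ vanishes on $\Gamma_-$, then $f$ is continuous on $[0,\infty)\times D\times\mathbb R^3$ and tends to zero at $[0,\infty)\times\Gamma_-$.*

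**(c)** *If moreover $f_0\in C^1(\overline D\times\mathbb R^3)$, and $\nabla f_0$ is bounded and vanishes on $\Gamma_-$, then $f\in C^1([0,\infty)\times D\times\mathbb R^3)$ is a classical solution. If $f_0=\mu_0^2$, where $\mu_0$ has these regularity and vanishing properties, then $f=\mu^2$ for a $C^1$ solution $\mu$ of the same transport problem.*

The vanishing conditions in (b) and (c) are the usual compatibility conditions of orders zero and one.

**Theorem 4 (the logarithmic correction can fail).** *There is a $C^\infty$ convex domain with $D_\infty=\{x_3>|x'|\}$ and $\delta(t)=O(1/\log t)$ with the following property. Whenever $f_\infty\neq0$, the left side of (1.4) tends to zero in $L^1_{\rm loc}$, although its integral tends to $\|f_\infty\|_{L^1}>0$. This occurs for arbitrarily small data in $C_c^\infty(D\times\mathbb R^3)$.*

Theorems 1–3 contain the main theorem of [HPS] and solve their open problem on general convex domains. Under their hypotheses, the mass rate improves to $t^{-1}\log^5t$. Theorem 4 shows that their scattering formula must be changed in this generality. For non-convex walls, and for $\sigma=-1$, we prove existence and describe every solution, but we do not claim uniqueness. Exterior domains are not covered.

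### 1.4. Method

Decay follows by estimating each spatial scale of the density at the time when that scale stops evolving. This is a Lagrangian version of the scale decomposition in [IPWW, HPS], and it uses no derivatives of $f$.

The main difficulty is Theorem 3, because $\nabla E$ can blow up like a power of $1/d$ near an edge. The key new tool is a lower bound for the force toward any supporting plane (Lemma 5.1), which replaces Guo's velocity lemma [Gu]. The same quantity $u/d^2$ governs both this force and the singular part of $\nabla E$. A particle that survives therefore cannot experience too large a field gradient (Lemma 6.1).

## 2. Geometry and the Green function

In Sections 2–4, $D$ is admissible. Set $D_t=D/t$, $d_t(a)=d(ta)/t$ and $G_t(a,b)=tG(ta,tb)$. Then $G_t$ is the Green function of $D_t$. Green functions are extended by zero.

**Lemma 2.1.** *For $0<r\le R$ and $t>0$, the set $\partial D_t\cap B(0,R)$ is covered by $C(R/r)^2$ balls of radius $r$. Consequently*
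$$\int_{\operatorname{dist}(a,\partial D_t)\le r}\langle a\rangle^{-5}da\le Cr\qquad(r,t>0). \tag{2.1}$$

*Proof.* By scaling we may take $t=1$. By dyadic summation it suffices to cover the boundary points with $R/2\le|p|\le R$. At such a point the exterior ball gives a unit vector $n_p$ with
$$(q-p)\cdot n_p\ge-|q-p|^2/(\kappa R)\qquad(q\in\partial D).$$
Split these points into a bounded number of classes of diameter at most $\kappa R/4$, in each of which $|n_p-e|\le1/4$ for a fixed unit vector $e$. Within a class, $|(q-p)\cdot e|\le|q-p|/2$. So the projection of the class onto $e^\perp$ is bi-Lipschitz, which gives the covering. Summing over dyadic values of $\langle a\rangle$ gives (2.1). ∎

The next lemma is known for convex domains [GW, Fr]. We adapt the barrier argument of [GW].

**Lemma 2.2.** *For $x\ne y$ in $D$,*
$$G(x,y)\le\frac1{4\pi|x-y|},\qquad|\nabla_xG(x,y)|\le\frac A{|x-y|^2},\qquad|\nabla_x\nabla_yG(x,y)|\le\frac A{|x-y|^3}. \tag{2.2}$$
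*The constant $A$ is absolute if $D$ is convex.*

*Proof.* The first bound is standard. The exterior balls make $G$ continuous up to the boundary.

Let $x\in D$. Let $h$ be harmonic in $D\cap B(x,R)$, with $|h|\le1$, and vanish continuously on $\partial D\cap B(x,R)$. We claim that $|h(x)|\le Cd(x)/R$.

Suppose $B(c,r)\cap D=\emptyset$ and $\overline B(c,2r)\subset B(x,R)$, and put $M=\sup_{D\cap B(c,2r)}|h|$. The maximum principle gives
$$|h(y)|\le2M\Big(1-\frac r{|y-c|}\Big)\le\frac{2M}r\operatorname{dist}(y,B(c,r))\quad\text{in }D\cap B(c,2r). \tag{$*$}$$
Take balls of radius $R/10$ outside a half-space $H\supset D$. This gives $|h(y)|\le20\operatorname{dist}(y,H^c)/R$ in $D\cap B(x,R/2)$. For convex $D$ the claim follows by choosing $H$ to support $D$ at a boundary point $p$ nearest to $x$.

In general we obtain $|h(y)|\le C\langle y\rangle/R$ in $D\cap B(x,R/2)$. Put $r=\min\{\kappa\langle p\rangle,R/10\}$. If $d(x)\ge r$, then either $d(x)\ge R/10$ or $\langle x\rangle\le Cd(x)$, and the claim follows. If $d(x)<r$, apply $(*)$ to the exterior ball of radius $r$ at $p$, for which $M\le\min\{1,C\langle p\rangle/R\}\le Cr/R$. This proves the claim.

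Apply the claim, with $R/2$ in place of $R$, at all points of $B(x,\min\{d(x),R\}/2)$. The interior gradient estimate then gives $|\nabla h(x)|\le C/R$.

Using this for $G(\cdot,y)$ with $R=|x-y|/2$ gives the second bound. Next, $\nabla_xG(x,\cdot)$ is harmonic away from $x$. It vanishes continuously on $\partial D$, because the gradient estimate for positive harmonic functions gives $|\nabla_xG(x,y)|\le C_xG(x,y)$ for $y$ near $\partial D$. The same argument, centered at $y$, gives the third bound. ∎

Integrating along a segment, we obtain for $x\in D$ and $y,y'\in\mathbb R^3$
$$|\nabla_xG(x,y)-\nabla_xG(x,y')|\le C\frac{|y-y'|}{|x-y|^3}\qquad\text{if }|x-y|\ge2|y-y'|. \tag{2.3}$$

Let $\|\rho\|_{L^1}+\|\rho\|_{L^\infty}\le N$, and let $\mathcal N\rho$ be the Newtonian potential. Classically, $\nabla\mathcal N\rho$ is bounded by $CN$ and has modulus of continuity $CN\omega$. For $u=G\rho$, the function $u-\mathcal N\rho$ is harmonic in $D$, and its gradient is bounded by $CN$ by (2.2). Hence
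$$|\nabla u|\le CN,\qquad|\nabla u(x)-\nabla u(x')|\le CN\Big(\omega(|x-x'|)+\frac{|x-x'|}{d(x)}\Big)\qquad(x,x'\in D). \tag{2.4}$$
By scaling, (2.2)–(2.4) hold in every $D_t$ with the same constants.

## 3. Proof of Theorem 1

For an initial point $z=(x,v)$, let $T(z)\in(0,\infty]$ be the absorption time. Then $f(t)$ is the image of the measure $1_{T>t}f_0\,dz$ under $(X(t),V(t))$. Put $\bar t=\max\{1,t\}$ and $\varrho_t(a)=\bar t^{\,3}\rho(t,\bar ta)$.

**Lemma 3.1.** *Let $f$ be obtained by transporting $f_0$, with absorption, along a bounded, locally log-Lipschitz field $F$. Assume that*
$$\int_s^t\|F(s')\|_\infty ds'\le\langle s\rangle^{-1}\qquad(0\le s\le t). \tag{3.1}$$
*Then, for $0<r\le1$ and $0<j<3$,*
$$f(t,x,v)\le C\varepsilon L(t)^5\langle x-tv\rangle^{-5}\langle v\rangle^{-5},\qquad\varrho_t(a)\le C\varepsilon L(t)^5\langle a\rangle^{-5}, \tag{3.2}$$
$$\int_{B(a,r)}\varrho_t\le C\varepsilon r^3L(1/r)^5\langle a\rangle^{-5}, \tag{3.3}$$
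$$\int\varrho_t(b)|a-b|^{-j}db\le C_j\varepsilon\langle a\rangle^{-j}. \tag{3.4}$$

*Proof.* Along a characteristic, $|V(s')-V(s)|\le\langle s\rangle^{-1}$ for $s\le s'\le t$. Integration gives
$$|X(t)-tV(t)-X(0)|\le L(t),\qquad|X(t)-X(s)-(t-s)V(s)|\le(t-s)/\langle s\rangle. \tag{3.5}$$
The first inequality and $|V(t)-V(0)|\le1$ give the bound on $f$. The bound on $\varrho_t$ follows from
$$\int\langle x-tv\rangle^{-5}\langle v\rangle^{-5}dv\le C\bar t^{\,-3}\langle x/\bar t\rangle^{-5}. \tag{3.6}$$
Indeed, this integral is always at most $C\bar t^{\,-3}$. Splitting at $|tv|=|x|/2$ shows that it is also at most $C(1+t^2)|x|^{-5}$.

For (3.3), put $s=\min\{t,1/r\}$. By (3.5), a particle lying in $B(\bar ta,\bar tr)$ at time $t$ had, at time $s$, a state $(x,v)$ with $y:=x+(t-s)v\in B(\bar ta,2\bar tr)$. By (3.2) at time $s$, the mass of these particles is at most
$$C\varepsilon L(s)^5\int_{B(\bar ta,2\bar tr)}\int\langle y-tv\rangle^{-5}\langle v\rangle^{-5}dv\,dy .$$
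Now (3.6) gives (3.3). Finally, (3.4) follows from (3.3), using dyadic shells for $|a-b|\le1$ and unit balls elsewhere. ∎

By (2.2) and (3.4), the potential generated by such an $f$ satisfies (1.3) at time $t$, with a constant $C_1$ depending only on $A$. Set $\varepsilon_0=1/(4C_1)$.

**Decay.** For any solution, the function $\Theta(t)=\sup_{s\le t}\langle s\rangle\int_s^t\|E\|_\infty$ is continuous and nondecreasing, and $\Theta(0)=0$. If $\Theta(t)\le1$, then (1.3) holds on $[0,t]$, and therefore $\Theta(t)\le1/4$. Hence (1.3) and (3.1)–(3.5) hold for all times.

**Existence.** For $0<h\le1$ use the delayed field
$$F^h(t)=-\sigma\nabla G\rho^h(t-h)\quad(t\ge h),\qquad F^h(t)=0\quad(t<h).$$
This defines $f^h$ step by step. By induction and Lemma 3.1, $\|F^h(t)\|_\infty\le4C_1\varepsilon\langle t\rangle^{-2}\le\langle t\rangle^{-2}$, and (3.2) holds uniformly in $h$.

Along a sequence $h\to0$, the densities $\rho^h(\cdot-h)$ converge weak-$*$ to some $\bar\rho$, which is $O(\langle x\rangle^{-5})$ locally uniformly in time. Put $F=-\sigma\nabla G\bar\rho$. For each $x\in D$, $F^h(\cdot,x)\rightharpoonup F(\cdot,x)$ in time. By (2.4), the fields have a common local modulus of continuity in $x$. The Arzelà–Ascoli theorem and Osgood uniqueness show that the characteristics of $F^h$ converge to those of $F$ on compact subintervals of $[0,T(z))$. In particular $\liminf T^h\ge T$.

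Suppose $T(z)<\infty$ and $V(T)$ is not tangent to an exterior ball at $p=X(T)$. Then $V(T)$ points into that ball. Fix a small $s>0$. If $T^h>T+s$, the uniform bound on the accelerations gives
$$X^h(T+s)=p+sV(T)+O(s^2)+o(1).$$
This point lies in the ball for small $h$, which is impossible. Thus $T^h(z)\to T(z)$.

The remaining points with $T(z)<\infty$ form a null set. To see this, restrict to $|z|,T(z)\le R$. Tangency implies $d(X(t))\le C_R(T-t)^2$. Take a time grid of mesh $s\le1$. At the last grid time before $T$, the state lies in
$$\{(x,v):0<d(x)\le C_Rs^2,\ |x|+|v|\le C_R\}.$$
This set has measure $O(s^2)$ by (2.1). There are $O(1/s)$ grid times and the flow preserves volume. So the initial points in question have measure $O(s)$ for every $s$.

Let $f$ be the transport of $f_0$ by $F$. By dominated convergence, $\rho^h\to\int f\,dv$ in distributions. Hence $\bar\rho=\int f\,dv$ almost everywhere, and $f$ is a solution. ∎

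## 4. Proof of Theorem 2

Throughout, $t$ is large and $K$ denotes a compact subset of $D_\infty$. The function $\delta$ is nonincreasing, and $|d_t(b)-d_\infty(b)|\le\delta(t)\langle b\rangle$.

### Step 1. Mass near the wall

For $0<r\le1$,
$$\int_{d_t(a)\le r\langle a\rangle}\varrho_t(a)\,da\le C\varepsilon rL(1/r)^5. \tag{4.1}$$
Indeed, by Lemma 2.1, the part of this region in $D_t\cap\{R\le\langle a\rangle<2R\}$ is covered by $Cr^{-2}$ balls of radius $3rR$. It is therefore covered by $Cr^{-2}R^3$ balls of radius $r$. Apply (3.3) and sum over dyadic $R$.

If $v\notin D_\infty$, then $d(x)\le|y|+\delta(t)(t+|x|)$, where $y=x-tv$. The region $d(x)\le2\delta(t)(t+|x|)$ is controlled by (4.1). Elsewhere $d(x)\le2|y|$, so $\operatorname{dist}(v,\partial D_t)\le3|y|/t$. By (3.2) and (2.1), this second region carries mass at most
$$C\varepsilon L(t)^5t^{-1}\int|y|\langle y\rangle^{-5}dy.$$
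This proves (d).

Define $b_*(z)=X(T)/T$ if $T<\infty$, and $b_*(z)=\lim X(t)/t=\lim V(t)$ if $T=\infty$. Since $(X/t)'=-(X-tV)/t^2$, (3.5) gives
$$|X(t)/t-b_*|\le C\langle x\rangle L(t)/t\qquad(1\le t<T). \tag{4.2}$$
Let $\nu$ be the image of $1_{T=\infty}f_0\,dz$ under $b_*$. It is the weak limit of $\varrho_t$, so it inherits (3.4).

If $T=\infty$ and $b_*\notin D_\infty$, then $d_t(X(t)/t)\to0$. By (4.1) and Fatou's lemma, these particles have zero mass. Thus $\nu$ is concentrated on $D_\infty$.

### Step 2. Convergence of the field

Fix $a\in D_\infty$. By (2.2), the functions $G_t(a,\cdot)$ are locally equi-Lipschitz away from $a$. Their regular parts are harmonic in $D_t$ and bounded by $1/(4\pi d_t(a))$. Any subsequential limit is harmonic in $D_\infty\setminus\{a\}$, has the Newtonian pole at $a$, and vanishes outside $D_\infty$ and at infinity. It is therefore $G_\infty(a,\cdot)$, which consequently satisfies the same gradient bound.

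Let $\Sigma_t=\{b:d_\infty(b)\le\delta(t)\langle b\rangle\}$. This set contains the complement of $D_t\cap D_\infty$. It also contains $b_*(z)$ whenever $t<T(z)<\infty$. For $a\in K$ and $b\in\Sigma_t$ we have $|a-b|\ge c_K\langle b\rangle$ and $d_t(b)\le2\delta(t)\langle b\rangle$. The gradient bounds give
$$G_t(a,b)+G_\infty(a,b)\le C_K\delta(t)\qquad(b\in\Sigma_t). \tag{4.3}$$
The maximum principle in $D_t\cap D_\infty$ then yields
$$|G_t(a,b)-G_\infty(a,b)|\le C_K\delta(t)\qquad(b\in\mathbb R^3). \tag{4.4}$$
By harmonicity in $a$, applied on a neighborhood of $K$, both bounds also hold for the $a$-gradients.

We have
$$t^2E(t,ta)=-\sigma\int_{T>t}\nabla_aG_t(a,X(t)/t)f_0\,dz,$$
and (2.2), (2.3) imply
$$|\nabla_aG_t(a,b)-\nabla_aG_t(a,b')|\le C|b-b'|^{1/7}\big(|a-b|^{-15/7}+|a-b'|^{-15/7}\big).$$
For $a\in K$, the integrals of $|a-X(t)/t|^{-5/2}$ and $|a-b_*|^{-5/2}$ against $1_{T>t}f_0$ are bounded. This follows from (3.4) for $\varrho_t$ and $\nu$, and from $\operatorname{dist}(K,\Sigma_t)\ge c_K$. By Hölder's inequality with exponents $7$ and $7/6$, and by (4.2), replacing $X(t)/t$ with $b_*$ costs $O_K((L(t)/t)^{1/7})$.

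The particles with $t<T<\infty$ have mass $o(1)$, so by (4.3) they contribute $o_K(1)\delta(t)$. Thus
$$t^2E(t,ta)=-\sigma\nabla(G_t\nu)(a)+O_K(t^{-1/8})+o_K(1)\,\delta(t). \tag{4.5}$$
With (4.4), this proves (b) with $E_\infty=-\sigma\nabla G_\infty\nu$, which is continuous in $D_\infty$. We identify $\nu$ with the velocity marginal of $f_\infty$ in Step 4.

### Step 3. Characteristics with prescribed asymptotics

Apply (2.4) in $D_t$ with $N=C\varepsilon L(t)^5$, and use $L(t/r)\le2L(t)L(1/r)$. For $x/t\in K$ and $x'\in D$ we obtain
$$|E(t,x)-E(t,x')|\le C_Kt^{-3}L(t)^6\,\omega(|x-x'|). \tag{4.6}$$

Let $\mathcal K\subset\mathbb R^3\times D_\infty$ be compact, and let $t_0$ be large depending on $\mathcal K$. For $(y,w)\in\mathcal K$ and $t\ge t_0$, follow backward the characteristic with $X(t)=y+tw-\Psi(t,w)$ and $V(t)=w$. Put
$$Y(s)=X(s)-sV(s)+\Psi(s,w).$$
Then $Y(t)=y$. As long as $s\ge t_0$ and the characteristic is in $D$,
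$$|V(s)-w|\le1/s,\qquad|X(s)-sw|\le|Y(s)|+1+\log s,\qquad Y'(s)=s\,[E(s,sw)-E(s,X(s))].$$
While $|Y-y|\le1$, the point $X(s)$ stays at distance comparable to $s$ from the wall, and (4.6) gives $|Y'|\le Cs^{-3/2}$. A continuity argument shows that the characteristic stays in $D$ on $[t_0,t]$, and that there
$$|V(s)-w|\le1/s,\qquad|X(s)-sV(s)+\Psi(s,w)-y|\le Cs^{-1/2}. \tag{4.7}$$
Set $B_t(y,w)=(X(t_0),V(t_0))$. These points lie in a fixed compact subset of $D\times\mathbb R^3$.

At most one characteristic satisfies (4.7) for all $s\ge t_0$. Indeed, the difference $\xi$ of the positions of two of them satisfies $|\xi'|\le2/s$ and $|\xi-s\xi'|\le Cs^{-1/2}$, so it is bounded. By (4.6), $|\xi''|\le Cs^{-5/2}\omega(|\xi|)$. Hence $\xi'=O(s^{-3/2})$ and $\xi\to0$. It follows that
$$|\xi(s)|\le C\int_s^\infty r^{-3/2}\omega(|\xi(r)|)\,dr,$$
and Osgood's lemma gives $\xi=0$.

If $t_j\to\infty$ and $(y_j,w_j)\to(y,w)$ in $\mathcal K$, every subsequential limit of the corresponding characteristics satisfies (4.7) on $[t_0,\infty)$. By the uniqueness just proved, $B_t$ converges uniformly on $\mathcal K$ to a continuous map $B_\infty$.

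### Step 4. Convergence of the distribution

On $\mathcal K$ we have
$$g_t(y,w):=f(t,y+tw-\Psi(t,w),w)=f(t_0,B_t(y,w)).$$
If $f(t_0)$ is continuous, this converges uniformly to $f_\infty:=f(t_0)\circ B_\infty$. The same holds for any continuous function transported by the flow, such as $\mu$ in Theorem 3.

In general, $B_t$ is injective and preserves volume, so $\int_{\mathcal K}\varphi\circ B_t\le\int\varphi$ for $\varphi\ge0$. This inequality passes to $B_\infty$ for $\varphi\in C_c$, and hence for all Borel $\varphi\geq 0$. Approximating $f(t_0)$ in $L^1$ by functions in $C_c$ gives $g_t\to f_\infty$ in $L^1(\mathcal K)$. (A similar approximation is used in [Bi].) This defines $f_\infty$ on $\mathbb R^3\times D_\infty$, with $0\le f_\infty\le\varepsilon$.

It remains to exclude loss of mass. Fix $z$ with $T=\infty$ and $b_*\in D_\infty$, and take $w=V(t)$ in the definition of $Y$. By (3.5), $|X(s)-sw|\le|x|+L(s)+1$ for $s\le t$. So again $|Y'(s)|\le C_zs^{-3/2}$ for large $s\le t$. Therefore the point
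$$\big(X(t)-tV(t)+\Psi(t,V(t)),\ V(t)\big)$$
eventually stays in a compact subset of $\mathbb R^3\times D_\infty$.

The function $g_t$ is the image of $1_{T>t}f_0\,dz$ under this map. By Step 1 and dominated convergence, $\limsup_t\int_{\mathbb R^6\setminus\mathcal K}g_t\to0$ as $\mathcal K$ exhausts $\mathbb R^3\times D_\infty$. This proves (a). Taking velocity marginals gives $\nu=(\int f_\infty dy)\,dw$, which completes (b).

Under the Dini condition, (b) shows that
$$c_t(v):=\Psi(t,v)-E_\infty(v)\log t$$
converges locally uniformly in $D_\infty$. The left side of (1.4) equals $g_t(x+c_t(v),v)$, so (c) follows. ∎

## 5. Two inequalities near a convex wall

In Sections 5–7, $D$ is an arbitrary convex domain and $\sigma=1$. In the next two lemmas, $u=G\rho$ with $\rho\ge0$ and $\|\rho\|_{L^1}+\|\rho\|_{L^\infty}\le N$, and all constants are absolute.

**Lemma 5.1 (wall inequality).** *For every supporting function $\ell$,*
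$$\nabla\ell\cdot\nabla u\ge\frac u\ell-CN\omega(\ell)\qquad\text{in }D.$$

*Proof.* Choose coordinates in which $\ell=x_3$. Exhaust $D$ by bounded smooth convex domains $\Omega\Subset D$. Their Dirichlet potentials $u_\Omega$ belong to $C^1(\overline\Omega)$ by $W^{2,p}$ regularity. The harmonic functions $u-u_\Omega$ decrease to zero, so $u_\Omega\to u$ in $C^1_{\rm loc}(D)$. It suffices to prove the inequality for $u_\Omega$ in $\Omega$.

Let $p\in\partial\Omega$ have inward normal $n$, so that $\nabla u_\Omega(p)=|\nabla u_\Omega(p)|\,n$. We claim that
$$\partial_3u_\Omega(p)\ge-Np_3/2. \tag{5.1}$$
This is clear if $n_3\ge0$. If $n_3<0$, consider
$$b(x)=\frac{N}{2|n_3|}\,x_3\,\big((x-p)\cdot n\big).$$
This function is nonnegative on $\overline\Omega$ by convexity, and $-\Delta b=N$. Hence $u_\Omega\le b$. Both functions vanish at $p$, so $|\nabla u_\Omega(p)|\le Np_3/(2|n_3|)$. This proves (5.1).

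Let $U$ be the Newtonian potential of the extension of $\rho$ that is odd in $x_3$. It vanishes on $\{x_3=0\}$, and $\nabla U$ has modulus of continuity $CN\omega$. Therefore
$$|x_3\partial_3U-U|\le CNx_3\,\omega(x_3)\qquad(x_3>0). \tag{5.2}$$

The function $h=u_\Omega-U$ is harmonic in $\Omega$. Put $w=x_3\partial_3h-h$. Then $\Delta w=2\partial_3^2h$ and $\partial_3w=x_3\partial_3^2h$, so
$$\mathcal Lw:=\Delta w-\frac2{x_3}\partial_3w=0 .$$
The coefficients of $\mathcal L$ are bounded on $\overline\Omega$. By (5.1) and (5.2), for every $\eta>0$,
$$w\ge-CNx_3\,\omega(x_3)\ge-CNL(1/\eta)(x_3^2+\eta x_3)\qquad\text{on }\partial\Omega.$$
Since $\mathcal L(x_3^2+\eta x_3)=-2-2\eta/x_3<0$, the minimum principle extends the last lower bound to $\Omega$. At a given point choose $\eta=x_3$ and use (5.2) again. This gives $x_3\partial_3u_\Omega-u_\Omega\ge-CNx_3\,\omega(x_3)$. ∎

**Lemma 5.2.** *There is $\theta\in(0,1/2]$ such that, for $x\in D$, $Q=u(x)/d(x)^2$ and $|\xi|\le\theta d(x)$,*
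$$|\nabla u(x)-\nabla u(x-\xi)-2Q\xi|\le9Q|\xi|+CN\omega(|\xi|).$$

*Proof.* Let $d=d(x)$ and $B=B(x,d)$. Let $h$ be harmonic in $B$ and equal to $u$ on $\partial B$. Then $0\le h\le u$. For a unit vector $e$, the Poisson formula gives
$$\partial_e^2h(x)=\frac{10}{d^2}\cdot\frac1{4\pi}\int_{\mathbb S^2}\frac{3(e\cdot\zeta)^2-1}2\,h(x+d\zeta)\,d\zeta .$$
So the eigenvalues of $\nabla^2h(x)$ lie in $[-5Q,10Q]$, and $\|\nabla^2h(x)-2QI\|\le8Q$. By positivity, $|\nabla^3h|\le CQ/d$ on $B(x,d/2)$. Hence $\|\nabla^2h-2QI\|\le9Q$ on $B(x,\theta d)$ if $\theta$ is small.

Finally, $u-h=\mathcal N(\rho1_B)-k$, where $k$ is harmonic in $B$ and $|k|\le CNd^2$. Thus $\nabla(u-h)$ has modulus of continuity $CN\omega$ on $B(x,d/2)$. ∎

Now fix a solution on $[0,t_*]$, and allow constants to depend on it and on $t_*$. Along a characteristic in $D$, Lemma 5.1 gives, in the sense of distributions,
$$\ell(X)''\le C\omega(\ell(X)),\qquad d(X)''\le-\frac{u(t,X)}{d(X)}+C\omega(d(X)). \tag{5.3}$$
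To justify the second inequality, note that $d(X)=\min_\ell\ell(X)$ is semiconcave, because $X''$ is bounded. So the singular part of its second derivative is nonpositive. At almost every time, both $X$ and $d(X)$ have second-order expansions. At such a time $d(X)''\le\ell(X)''$ for a minimizing $\ell$.

We will use Sturm comparison in the following form.

**(S)** *Let $h>0$ be Lipschitz on $[0,S]$, with $h''\le ch$ and $c\in L^\infty$. Let $\psi''=c\psi$, $\psi(0)=0$, $\psi'(0)=1$. Then $\psi/h$ is increasing. In particular $\psi>0$ on $(0,S]$.*

Indeed, the Wronskian $\psi'h-\psi h'$ starts at $h(0)>0$ and is nondecreasing as long as $\psi\ge0$.

## 6. Uniqueness

Put $m=11/12$. What matters below is that $m<1$.

**Lemma 6.1.** *Let $\lambda,S>0$ and $0\le Q\in L^\infty(0,S)$. Suppose that some positive Lipschitz function on $[0,S]$ satisfies $h''\le(\lambda^2-Q)h$. For $0<s<t<S$ define*
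$$\tau(t)=\log\frac{\sinh\lambda t}{\sinh\lambda(S-t)},\qquad\mathcal A(t,s)=\frac{\sinh(\lambda t)\sinh(\lambda(S-s))}{\lambda\sinh(\lambda S)}\,e^{m(\tau(t)-\tau(s))+\lambda(t-s)}.$$
*Let $S'\le S$ and $0\le g\in L^\infty$. Let $\xi\in W^{2,\infty}([0,S'];\mathbb R^3)$ satisfy*
$$\xi(0)=\xi'(0)=0,\qquad|\xi''+2Q\xi|\le(9Q+\lambda^2)|\xi|+g .$$
*Then, with absolute constants,*
$$|\xi(t)|\le C\int_0^t\mathcal A(t,s)g(s)\,ds\qquad(t\le S',\ t<S). \tag{6.1}$$
*Moreover, the weight $\varpi(t)=t^{-m}e^{-5\lambda t}$ satisfies*
$$\int_s^S\mathcal A(t,s)\varpi(t)\,dt\le C\lambda^{-2}\varpi(s). \tag{6.2}$$

*Proof.* We use $\tau\in\mathbb R$ as a new time and denote $\tau$-derivatives by dots. Let
$$\varkappa=\tau'=\frac{\lambda\sinh\lambda S}{\sinh(\lambda t)\sinh(\lambda(S-t))}\ge2\lambda,\qquad k=Q/\varkappa^2.$$
For any function $F$, the Liouville transform $\tilde F=\varkappa^{1/2}F$ satisfies
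$$\ddot{\tilde F}-\tfrac14\tilde F=\varkappa^{-3/2}(F''-\lambda^2F).$$
Here the first-order terms cancel, and the coefficient $1/4$ is found by taking $F=\sinh\lambda t$, for which $\tilde F$ is a multiple of $e^{\tau/2}$.

By (S), the equation $\psi''=(\lambda^2-Q)\psi$ has a positive solution on $(0,S)$. Hence $r=\dot{\tilde\psi}/\tilde\psi$ solves
$$\dot r=\tfrac14-k-r^2\qquad\text{on all of }\mathbb R. \tag{6.3}$$
Since $k\ge0$, a value $r<-1/2$ would force blow-up in finite forward time. A value $r>1/2$ would force blow-up in finite backward time. So $|r|\le1/2$.

The function $y=\varkappa^{1/2}\xi$ satisfies
$$\ddot y=(\tfrac14-2k)y+R,\qquad|R|\le(9k+2\lambda^2\varkappa^{-2})|y|+\varkappa^{-3/2}g .$$
Put $a=\frac32y$ and $b=\dot y-2ry$. By (6.3),
$$\dot a=2ra+\tfrac32b,\qquad\dot b=-(\tfrac16+\tfrac43r^2)a-2rb+R .$$
The largest eigenvalue of the symmetric part of this linear system is
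$$\sqrt{4r^2+\tfrac49(1-r^2)^2}\le\tfrac23+3r^2 .$$
Let $M=(|a|^2+|b|^2)^{1/2}$. Since $|b||y|\le M^2/3$,
$$\dot M\le\big(\tfrac23+3r^2+3k+\lambda^2\varkappa^{-2}\big)M+\varkappa^{-3/2}g=\big(\tfrac{17}{12}-3\dot r+\lambda^2\varkappa^{-2}\big)M+\varkappa^{-3/2}g .$$
The integral of $\dot r$ over any interval is at most $1$ in absolute value, and $\lambda^2\varkappa^{-2}d\tau\le\lambda\,dt$. As $t\to0$ we have $M=O(t^{3/2})$ and $e^\tau\asymp t$, so $Me^{-17\tau/12}\to0$. Gronwall's inequality from $\tau=-\infty$ yields
$$|\xi(t)|\le C\int_0^t(\varkappa(t)\varkappa(s))^{-1/2}e^{\frac{17}{12}(\tau(t)-\tau(s))+\lambda(t-s)}g(s)\,ds .$$
Since $17/12=1/2+m$, the kernel here is exactly $\mathcal A(t,s)$. This proves (6.1).

For $0<\alpha\le\beta$ we have $e^{\beta-\alpha}\le\sinh\beta/\sinh\alpha\le(\beta/\alpha)e^{\beta-\alpha}$. Therefore
$$\mathcal A(t,s)\le\lambda^{-1}\Big(\frac ts\Big)^m\Big(\frac{S-s}{S-t}\Big)^me^{4\lambda(t-s)}.$$
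Splitting $[s,S]$ at its midpoint and using $m<1$ gives
$$\int_s^S\Big(\frac{S-s}{S-t}\Big)^me^{-\lambda(t-s)}dt\le\frac2\lambda+C(S-s)e^{-\lambda(S-s)/2}\le\frac C\lambda .$$
This proves (6.2). ∎

### Proof of Theorem 3(a)

Let $f_1,f_2$ be solutions on $[0,t_*]$ with the same datum. As in [Lo], we compare their characteristics $X_i(t,z)$. Each is frozen at its exit point after its absorption time $T_i$. As in [FG], we use a distance that treats the whole wall as one point. Put
$$\xi=X_1-X_2,\qquad d_i=d(X_i),\qquad\gamma=\min\{|\xi|,\ d_1+d_2\},\qquad J(t)=\int\gamma f_0\,dz .$$
Since $\gamma\le C\langle v\rangle$, the function $J$ is bounded.

Take $\lambda$ large and $\eta=e^{-\lambda^{3/2}}$. Constants below do not depend on $\lambda$ or $z$. For any fixed $C$ and all large $\lambda$,
$$C\omega(r)\le\lambda^2(r+\eta)\quad(r\ge0),\qquad C\omega(r)\le\lambda^2r\quad(r\ge\eta). \tag{6.4}$$

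**The difference of the fields.** Let $g(t,z)=\sum_i1_{t<T_i}|E_1-E_2|(t,X_i)$. By (2.2) and (2.3),
$$\int|\nabla_xG(x,y)-\nabla_xG(x,y')|(\rho_1+\rho_2)(t,x)\,dx\le C\omega(|y-y'|).$$
The left side is also at most $C\omega(d(y))+C\omega(d(y'))$, by comparison with nearest boundary points. Since $E_i(t,x)=-\int\nabla_xG(x,X_i(t,z))f_0\,dz$, we obtain
$$\int gf_0\,dz=\int|E_1-E_2|(\rho_1+\rho_2)\,dx\le C\int\omega(\gamma)f_0\,dz\le C\lambda^{3/2}(J+\eta). \tag{6.5}$$

**One pair of trajectories.** Fix $z=(x,v)$ with $d(x)>\eta$. We claim that
$$\int_0^{t_*}\gamma\varpi\,dt\le C\lambda^{-2}\int_0^{t_*}g\varpi\,dt+C\eta. \tag{6.6}$$

Put $h_i=d_i+\eta$. By (5.3) and (6.4), $h_i''\le\lambda^2h_i$ before absorption. Afterward $h_i=\eta$. By (S), the function $h_i(t)/\sinh\lambda t$ is nonincreasing on $(0,t_*]$.

Let $S_i$ be the first time at which $d_i=\eta$, or $t_*$ if there is none. If $S_i<t_*$, then $h_i'(S_i+)\le h_i'(S_i-)\le0$. Comparison gives $h_i(t)\le2\eta\cosh\lambda(t-S_i)$ for $t\ge S_i$.

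The claim is symmetric in the two solutions, so we may assume $S:=S_1\ge S_2$. Then
$$\gamma(t)\le4\eta e^{\lambda t}\qquad(S<t\le t_*). \tag{6.7}$$
On $[0,S]$ we have $d_1\ge\eta$. So (5.3) and (6.4) give
$$d_1''\le(\lambda^2-Q)d_1,\qquad Q:=u_1(t,X_1)/d_1^2 .$$

Let $S'$ be the first time in $[0,S]$ at which $|\xi|=\theta d_1$, or $S$ if there is none. On $[0,S']$ both particles are in $D$, and Lemma 5.2 gives
$$|\xi''+2Q\xi|\le(9Q+\lambda^2)|\xi|+g+\lambda^2\eta .$$
By Lemma 6.1,
$$|\xi(t)|\le C\mathcal B(t),\qquad\mathcal B(t):=\int_0^t\mathcal A(t,s)\big(g(s)+\lambda^2\eta\big)ds,\qquad t\le S',\ t<S .$$

Suppose $S'<t<S$. We have $(h_1+h_2)(S')\le5d_1(S')=5|\xi(S')|/\theta$. Also, $\mathcal B(t)/\sinh\lambda t$ is nondecreasing, by the form of $\mathcal A$. Hence
$$\gamma(t)\le(h_1+h_2)(t)\le C\frac{\sinh\lambda t}{\sinh\lambda S'}\,|\xi(S')|\le C\mathcal B(t).$$
Thus $\gamma\le C\mathcal B$ on all of $(0,S)$. Now (6.2) and (6.7) give (6.6).

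**Conclusion.** By (2.1) and (1.2), the initial points with $d(x)\le\eta$ contribute at most $C\eta$ to $J$. Integrate (6.6) against $f_0$ and use (6.5):
$$\int_0^{t_*}J\varpi\,dt\le C\lambda^{-1/2}\int_0^{t_*}J\varpi\,dt+C\eta .$$
For large $\lambda$ the first term on the right is absorbed, and so
$$\int_0^{t_*}J\,dt\le Ce^{5\lambda t_*-\lambda^{3/2}}\longrightarrow0\qquad(\lambda\to\infty).$$
Hence, for almost every $t$ and $f_0$-almost every $z$, the two particles either have the same position or are both absorbed. So $\rho_1=\rho_2$ and $E_1=E_2$ for almost every time. The characteristics coincide, and $f_1=f_2$. ∎

## 7. Regularity: proof of Theorem 3(b), (c)

We work on a bounded time interval, on which $\rho\le C\langle x\rangle^{-5}$ and $f\le C\langle v\rangle^{-5}$ by (3.2).

Let $\mathcal O$ be the set of points $(t,x,v)$ whose backward characteristic stays in $D$ on $[0,t]$. It is relatively open, and $\Phi(t,x,v)=(X(0),V(0))$ is continuous on it. The transport of a function $\varphi_0$ is $\varphi=1_{\mathcal O}\,\varphi_0\circ\Phi$. We take $\varphi_0=f_0$ or $\varphi_0=\mu_0$.

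### Step 1. Continuity

Let $(t_j,x_j,v_j)\in\mathcal O$ converge to $(t,x,v)$. A subsequence of the characteristics $X_j$ converges in $C^1$ to a curve $X:[0,t]\to\overline D$. For each supporting $\ell$, the function $y=\ell(X)\ge0$ satisfies $y''\le C\omega(y)$ by (5.3). By Osgood's lemma,
$$y(s_1)=y'(s_1)=0\text{ for some }s_1\quad\Longrightarrow\quad y\equiv0. \tag{7.1}$$

*Case 1: $x\in D$ and $(t,x,v)\notin\mathcal O$.* By (7.1), the curve does not touch $\partial D$ at any time in $(0,t]$. It must touch $\partial D$ somewhere, since otherwise it would be a characteristic in $D$ and $(t,x,v)$ would lie in $\mathcal O$. Using (7.1) again,
$$X(0)\in\partial D,\qquad V(0)\cdot\nabla\ell>0\ \text{ for every supporting }\ell\text{ vanishing at }X(0). \tag{7.2}$$

*Case 2: $(x,v)\in\Gamma_-$.* If $t>0$, take $\ell$ vanishing at $x$. Then $y(t)=0$ and $y'(t)\ge0$, which forces $y'(t)=0$. By (7.1), $X(0)\in\partial D$. Since the curve lies in $\overline D$, we get $(X(0),V(0))\in\Gamma_-$. If $t=0$ this conclusion is immediate.

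In both cases every limit point of $\Phi(t_j,x_j,v_j)$ lies in $\Gamma_-$, so $\varphi(t_j,x_j,v_j)\to0$. This proves (b).

### Step 2. Hölder continuity of the density

Assume now the hypotheses of (c), so that $f_0$ is Lipschitz. We claim that there is $C_2$ such that, for $0<r\le1$,
$$|\rho(t,x)-\rho(t,\tilde x)|\le C|x-\tilde x|^{1/16}\quad\text{if }d(x),d(\tilde x)\ge r\text{ and }|x-\tilde x|\le\eta_r:=e^{-C_2r^{-5/8}}. \tag{7.3}$$

First let $(t,x,v)\in\mathcal O$ and $d(x)\ge r$. For $0<\alpha\le1$, the function $h=d(X)+\alpha$ satisfies $h''\le\lambda^2h$ with $\lambda^2=CL(1/\alpha)$. By (S),
$$h(s)\ge r\,\frac{\sinh\lambda s}{\sinh\lambda t}\ge\frac{rs}t\,e^{-\lambda t}\ge c\,rs\,\alpha^{1/5}.$$
We may take $c$ small. Choosing $\alpha=(crs/2)^{5/4}$ gives
$$d(X(s))\ge c'(rs)^{5/4}\qquad(0\le s\le t). \tag{7.4}$$

Let $\eta=|x-\tilde x|\le\eta_r$, with $C_2$ so large that $\eta\le r^{10}$. We compare $f(t,x,v)$ and $f(t,\tilde x,v)$. If neither point is in $\mathcal O$, both values are zero. By symmetry, assume $(t,x,v)\in\mathcal O$.

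Follow the backward characteristic $\tilde X$ from $(t,\tilde x,v)$ until the time $s_b\ge0$ at which it reaches the wall or time zero. In either case $f(t,\tilde x,v)=f_0(\tilde X(s_b),\tilde V(s_b))$, because $f_0=0$ on $\Gamma_-$. By (2.4) and (7.4), the difference $\xi=X-\tilde X$ satisfies
$$|\xi''|\le q^2(|\xi|+\eta)\quad\text{on }(s_b,t),\qquad q(s)=C\big(L(1/\eta)^{1/2}+(rs)^{-5/8}\big).$$
Since $q$ is decreasing, $W=|\xi|+\eta+|\xi'|/q$ satisfies $-W'\le qW$. Also $W(t)=2\eta$. For $C_2$ large it follows that
$$W\le2\eta\exp\big(CL(1/\eta)^{1/2}+Cr^{-5/8}\big)\le\eta^{3/4}.$$

For $s\ge\eta^{1/2}$ this gives $|\xi'|\le qW\le C\eta^{1/4}$. The same bound holds for smaller $s$, because $\xi''$ is bounded and $\xi'(t)=0$. If $s_b>0$, then $d(X(s_b))\le\eta^{3/4}$, so $s_b\le C\eta^{1/2}$ by (7.4). Consequently
$$|f(t,x,v)-f(t,\tilde x,v)|\le C\min\{\langle v\rangle\eta^{1/4},\langle v\rangle^{-5}\}\le C\eta^{1/16}\langle v\rangle^{-7/2}.$$
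Integration in $v$ proves (7.3).

By (b) and dominated convergence, $\rho$ and $E$ are continuous for $x\in D$. By (7.3) and interior Schauder estimates, $E(t,\cdot)$ is locally bounded in $C^{1,1/16}$, uniformly in $t$. Hence $\nabla_xE$ is continuous and $\Phi\in C^1(\mathcal O)$.

### Step 3. The gradient at the boundary of $\mathcal O$

Consider a sequence as in Case 1 of Step 1. We show that, for large $j$,
$$\int_0^{t_j}|\nabla_xE(s,X_j(s))|\,ds\le C, \tag{7.5}$$
where $C$ may depend on the limit curve.

By (7.2) and compactness, there are $c,s_0>0$ with the following property. For large $j$ and $s\le s_0$, we have $V_j(s)\cdot\nabla\ell\ge c$ whenever $\ell(X_j(s))=d(X_j(s))$. Hence $d(X_j(s))\ge d(X_j(0))+cs$ on $[0,s_0]$. On $[s_0,t_j]$ the curves stay in a compact subset of $D$, so only $[0,s_0]$ needs to be considered.

Fix $j$. Let $p$ be a boundary point nearest to $X_j(0)$, let $\ell$ be the supporting function at $p$, and put $H=\{\ell>0\}$. We have $s+|X_j(s)-p|\le Cd(X_j(s))$, and therefore
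$$|X_j(s)-\zeta|\ge c\,(s+|\zeta-p|)\qquad(\zeta\in\partial D,\ s\le s_0). \tag{7.6}$$

Let $G_H$ be the Green function of $H$, and let $\mathfrak h^y$ be the harmonic measure of $D$ with pole $y$. Then
$$G(x,y)=G_H(x,y)-\int_{\partial D}G_H(x,\zeta)\,d\mathfrak h^y(\zeta). \tag{7.7}$$
Put $x=p+\alpha\nabla\ell$, which lies in $D$ for small $\alpha>0$. Use $G\ge0$, divide by $\alpha$, and let $\alpha\to0$. Fatou's lemma gives
$$\int_{\partial D\setminus\{p\}}\frac{\ell(\zeta)}{|\zeta-p|^3}\,d\mathfrak h^y(\zeta)\le\frac{\ell(y)}{|y-p|^3}\le\frac1{|y-p|^2}. \tag{7.8}$$

The reflection formula for $G_H$ gives $|\nabla_x^2G_H(x,\zeta)|\le C\ell(\zeta)|x-\zeta|^{-4}$. By (7.6) and (7.8), the second term of (7.7) contributes to (7.5) at most
$$C\int_D\langle y\rangle^{-5}\int_{\partial D\setminus\{p\}}\int_0^\infty\frac{\ell(\zeta)\,ds}{(s+|\zeta-p|)^4}\,d\mathfrak h^y(\zeta)\,dy\le C\int\frac{\langle y\rangle^{-5}}{|y-p|^2}\,dy\le C .$$

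The first term of (7.7) gives the Newtonian potential of the odd extension of $\rho$ across $\partial H$. Split the singular integral for its Hessian at radius $\eta_r$, with $r=\min\{1,d(x)\}/2$. By (7.3),
$$|\nabla^2G_H\rho(s,x)|\le CL(1/\eta_r)\le Cr^{-5/8}.$$
Along $X_j$ this is at most $Cs^{-5/8}$, which is integrable. This proves (7.5).

By Gronwall's inequality, $\nabla_{x,v}\Phi(t_j,x_j,v_j)$ is bounded. So is $\partial_t\Phi=-(v\cdot\nabla_x+E\cdot\nabla_v)\Phi$. Since $\nabla\varphi_0$ is continuous and vanishes on $\Gamma_-$, we get $\nabla_{t,x,v}\varphi(t_j,x_j,v_j)\to0$.

Thus $\varphi$ is continuous, vanishes off $\mathcal O$, and is $C^1$ in $\mathcal O$. Its gradient tends to zero at the boundary of $\mathcal O$ relative to $[0,\infty)\times D\times\mathbb R^3$. Hence $\varphi$ is $C^1$, which proves (c). ∎

## 8. Proof of Theorem 4

Let
$$D=\{x_3>F(x')\},\qquad F(x')=\int_0^{\sqrt{1+|x'|^2}}\Big(1-\frac1{L(s)}\Big)ds-1 .$$
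The function $F$ is smooth, convex and 1-Lipschitz, and
$$|x'|-F(x')\asymp\langle x'\rangle/L(|x'|).$$
Hence $D\supset D_\infty=\{x_3>|x'|\}$ and $\delta(t)\le C/\log t$ for large $t$. Moreover,
$$d_t\ge c/\log t\qquad\text{on }\overline{D_\infty}\cap\{1/2\le|a|\le3\}. \tag{8.1}$$

Velocities change by at most $1$. So a particle with $x\in D_\infty$ and $\overline B(v,1)\subset D_\infty$ is never absorbed. Any datum giving positive mass to such points has $f_\infty\ne0$.

Assume $f_\infty\ne0$, so that $\nu\ne0$. The function $H_t=G_t\nu-G_\infty\nu$ is nonnegative and harmonic in $D_\infty$. We claim that, for $t\ge t_1$,
$$H_t(a)\le\frac C{|a|\log t},\qquad H_t(e_3)\ge\frac c{\log t}. \tag{8.2}$$

By (2.2) and (3.4), $|\nabla G_t\nu(a)|\le C\langle a\rangle^{-2}$. On $\partial D_\infty$ this gives
$$H_t(a)=G_t\nu(a)\le Cd_t(a)\langle a\rangle^{-2}\le C\delta(t)\langle a\rangle^{-1}.$$
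The upper bound follows by comparison with the harmonic function $1/|a|$.

For the lower bound, each $p\in\partial D_\infty$ with $1\le|p|\le2$ lies on the boundary of a ball $B(a_p,r_0)\subset D_\infty$, where $r_0$ is small and fixed. By (8.1), $B(a_p,r_0+c/\log t)\subset D_t$. The function $G_t\nu$ is positive and superharmonic in this larger ball. On $\overline B(a_p,r_0/2)$ it satisfies $G_t\nu\ge G_\infty\nu\ge c$, uniformly in $p$. Comparison with a radial harmonic function gives $H_t(p)=G_t\nu(p)\ge c/\log t$. These points $p$ form a set of positive harmonic measure in $D_\infty$, so (8.2) follows.

By (8.2), every sequence $t\to\infty$ has a subsequence along which
$$\frac1{\log\log t}\int_{t_1}^tH_s\,\frac{ds}s$$
converges in $C^1_{\rm loc}(D_\infty)$ to a harmonic function $\mathcal H$. The limit is positive at $e_3$ and tends to zero at infinity. It is therefore nonconstant, and $\nabla\mathcal H\ne0$ almost everywhere. By (4.5), along this subsequence,
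$$c_t(v)=\Psi(t,v)-E_\infty(v)\log t=\big(-\sigma\nabla\mathcal H(v)+o(1)\big)\log\log t .$$
So $|c_t(v)|\to\infty$ for almost every $v\in D_\infty$.

Since $g_t\to f_\infty$ in $L^1$, it follows that $g_t(x+c_t(v),v)\to0$ in $L^1_{\rm loc}$, while its integral tends to $\|f_\infty\|_{L^1}$. The original sequence was arbitrary, so this holds as $t\to\infty$. ∎
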